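\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cond}{cond}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\prt}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Part}[1]{\bigskip\begin{center}{\Large\textsc{#1}}\end{center}}

\begin{document}

\title[Euler with inflow and outflow: a short proof]
{A short proof of well-posedness for the 3D Euler equations with inflow and outflow}
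\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gie, Kelliher, and Mazzucato proved local existence and uniqueness in
$C^{N+1,\al}$, for every $N\ge0$, for the 3D incompressible Euler equations in
a bounded domain, with the normal velocity prescribed on the boundary and the
whole velocity prescribed where fluid enters. We give a short, self-contained
proof of their theorem. The solution is a fixed point of a map that transports
a covector field with zero inflow data and then applies the Leray projector.
One energy identity shows that a fixed point satisfies both the equations and
the inflow condition. The topology of the domain plays no role.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\Part{Part I: Overview}

\section{Introduction}

\noindent
Consider an ideal fluid in a bounded, connected open set $\Omega\subset\R^3$
of arbitrary topology, with boundary $\Gamma$ and outer unit normal $n$. A
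given divergence-free field $U(t,x)$ supplies the boundary data. We write
$U^n:=U\cdot n$ and divide the components of $\Gamma$ into two groups,
$\Gamma_+$ and $\Gamma_-$, with
\begin{equation}\label{e:sign}
  U^n\le -U_{min}<0\ \text{ on }\Gamma_+,\qquad U^n\ge0\ \text{ on }\Gamma_-.
\end{equation}
Thus fluid enters through $\Gamma_+$, which may be empty, while $\Gamma_-$
contains both the outflow and the impermeable components. With
$Q:=(0,T)\times\Omega$ and $\Sigma:=[0,T]\times\Gamma_+$, the problem is
\begin{equation}\label{e:Euler}
\begin{cases}
  \prt_tu+u\cdot\grad u+\grad p=f,\quad \dv u=0 &\text{in }Q,\\
  u(0)=u_0&\text{in }\Omega,\\
  u\cdot n=U^n&\text{on }[0,T]\times\Gamma,\\
  u=U&\text{on }\Sigma.
\end{cases}
\end{equation}
An integer $N\ge0$ and an exponent $\al\in(0,1)$ are fixed once and for all.
Our aim is a short proof of the main theorem of Gie, Kelliher, and Mazzucato
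\cite{GKM}.

\begin{theorem*}[Informal version]
If $u_0\in C^{N+1,\al}(\Omega)$ is compatible with the inflow data to order
$N+1$, then for a short time \eqref{e:Euler} has exactly one solution, and it
stays in $C^{N+1,\al}(\Omega)$.
\end{theorem*}

The precise statement needs a few definitions.

\subsection*{Function spaces}
Let $H$ be the space of divergence-free fields in $L^2(\Omega)^3$ that are
tangent to $\Gamma$, and let $P$ be the orthogonal projection onto $H$. Its
kernel is $\grad H^1(\Omega)$. We work in the space $X$ of functions on $Q$
for which
\[
  \norm h_X:=\sum_{j=0}^{N+1}\norm{\prt_t^jh}_{L^\infty(0,T;C^{N+1-j,\al}(\Omega))}<\infty .
\]
The solution class $S^{N+1,\al}$ of \cite{GKM} consists of the divergence-free
fields $u$ with $u\cdot n=U^n$ on $\Gamma$ such that
$u,\curl u\in C^{N,\al}(Q)$ and $\prt_t^{N+1}u\in L^\infty(0,T;C^\al(\Omega))$.
By Lemma~\ref{L:X}, every field in $X$ has this regularity.

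\begin{definition}\label{D:data}
The data have regularity $N$ if
\begin{itemize}
\item $\Gamma$ is of class $C^{N+2,\al}$ and $f\in C^{N+1,\al}([0,1]\times\Omega)$;
\item $U\in C^{N+2,\al}([0,1]\times\Omega)$ is divergence-free and satisfies \eqref{e:sign};
\item $u_0\in C^{N+1,\al}(\Omega)$ and $u_0-U(0)\in H$.
\end{itemize}
\end{definition}

These assumptions are slightly weaker than those of \cite{GKM}, where $f(t)$
lies in a subspace of $H$, and $U^n$ is either positive or identically zero on
each component of our $\Gamma_-$.

\subsection*{Compatibility conditions}
Put $U_j:=\prt_t^jU(0)$ and $f_j:=\prt_t^jf(0)$. The first three lines of
\eqref{e:Euler} force the values $u_j$ of $\prt_t^ju(0)$ to obey
\begin{equation}\label{e:uj}
  u_{j+1}=U_{j+1}+P\Big(f_j-U_{j+1}-\sum_{i=0}^j\binom ji u_i\cdot\grad u_{j-i}\Big),
  \qquad 0\le j\le N.
\end{equation}
We take this as the definition of $u_j\in C^{N+1-j,\al}(\Omega)$. These are
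the fields written $\widetilde\prt_t^{\,j}u_0$ in \cite{GKM}. The compatibility
condition is
\[
  \cond_N:\qquad u_j=U_j\ \text{ on }\Gamma_+\ \text{ for }0\le j\le N+1 .
\]
Since $u_j-U_j\in H$, it constrains only the tangential components.

\subsection*{Main result}
The following contains \cite[Theorem 1.2]{GKM}.

\begin{theorem}\label{T:main}
Let the data have regularity $N$ and satisfy $\cond_N$. Then for some $T>0$
problem \eqref{e:Euler} has a solution with $u\in X$, and so
$u\in S^{N+1,\al}$. The pressure satisfies
$\grad p\in L^\infty(0,T;C^{N,\al}(\Omega))$, and $\grad p\in C^{N-1,\al}(Q)$
when $N\ge1$. The pair $(u,\grad p)$ is unique among solutions with Lipschitz
velocity, and in particular among those with $u\in S^{N+1,\al}$.
\end{theorem}

The time $T$ depends only on $\Omega$, $N$, $\al$, $U_{min}$, and the norms in
Definition~\ref{D:data}. We do not treat the second problem studied in
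\cite{GKM}, in which the vorticity is prescribed on $\Gamma_+$.

\subsection*{The earlier proofs}
For $N=0$ and simply connected $\Omega$, the theorem is in Chapter~4 of the
book of Antontsev, Kazhikhov, and Monakhov \cite{AKM}. That proof and the one
in \cite{GKM} compute an inflow vorticity from a modified pressure, carry it
into $\Omega$, rebuild a velocity from it, and apply Schauder's fixed point
theorem. One must then show that the transported field is a curl and recover
the harmonic part of the velocity. This linear theory occupies the companion
paper \cite{GKMlin}. The proof in \cite{GKM} also needs high-order bounds on the
flow and on its entry times, a comparison of two families of compatibility
conditions, and stability estimates for the flow.

\subsection*{What is new, and what is borrowed}
We subtract $U$, transport a velocity with \emph{zero} inflow data, and
project. The result is a velocity by construction, so there is no
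reconstruction, no constraint on the inflow vorticity, and no harmonic field.
The vorticity serves only to estimate this velocity. Its regularity comes from
a H\"older estimate along trajectories and an induction in which the flow is
differentiated just once. The compatibility conditions enter through a single
approximate solution, and continuity of the map follows from compactness.
Finally, one energy identity, \eqref{e:energy}, shows that at a fixed point the
projection does nothing. This gives the equation and the inflow condition
together.

Several ingredients are not new. The modified pressure \eqref{e:q} is a weak
form of the one in \cite{AKM,GKM}, and Section~\ref{S:pressure} follows their
idea of interpolating between a local elliptic estimate and a duality estimate.
From \cite{GKM} we also take the space $X$, which is auxiliary there, and the
device of fixing the initial time derivatives so as to control lower norms for
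short times. The uniqueness argument is the usual one. Transporting the
velocity as a covector and then projecting is Weber's formula, which Constantin
\cite{Con} used to prove local existence in the absence of boundaries. Relaxing
the constraint $u(t)\in H$ and restoring it by an energy estimate is an idea of
Kato and Lai \cite{KL} for impermeable walls. Trading normal for tangential
derivatives at a noncharacteristic boundary is standard for hyperbolic systems;
see \cite{RM}. No result of any of these works is used below.

\subsection*{Other prior work}
Yudovich \cite{Yud} treated planar flow with prescribed inflow vorticity, and
Petcu \cite{Pet} adapted the argument of \cite{AKM} to a channel. Kukavica,
O\.za\'nski, and Sammartino \cite{KOS} showed that the normal velocity alone
determines an analytic solution. Kukavica, O\.za\'nski, and Xu \cite{KOX}
showed that this fails in every non-analytic Gevrey class. Guo and Wang
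\cite{GW} study stability of flow through a pipe with prescribed inflow
vorticity.

\subsection*{Structure of the paper}
The rest of Part~I defines an operator $A$ and derives Theorem~\ref{T:main}
from three propositions about it. Part~II has the transport and pressure
estimates, and Part~III proves the three propositions. The classical facts
that we use are stated in Appendix~\ref{A:facts}.

\subsection*{On notation}
Repeated indices are summed. The matrix $\grad u$ has entries $\prt_ju^i$, so
$(\grad u)a=a\cdot\grad u$ and $(\grad u)^Ta=a^j\grad u^j$. H\"older spaces are
understood up to the boundary. For a $C^k$ function $h$ on $\ol Q$ or on
$\Sigma$, we write $h=o(t^k)$ if $\prt_t^jh(0,\cdot)=0$ for $0\le j\le k$. If
$k\ge1$, the first derivatives of such a function (tangential ones, on
$\Sigma$) are $o(t^{k-1})$.

\section{The operator \texorpdfstring{$A$}{A}}\label{S:A}

\noindent
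Our unknown is $z=u-U$. Given $z$, we set
\[
  u:=U+z,\qquad D_t:=\prt_t+u\cdot\grad,\qquad G:=P(f-D_tU).
\]
We also put $z_j:=u_j-U_j\in H$, so that $\cond_N$ says that
$z_0,\dots,z_{N+1}$ vanish on $\Gamma_+$. With
$\grad p=\grad q+(I-P)(f-D_tU)$, problem \eqref{e:Euler} becomes
\begin{equation}\label{e:z}
  D_tz+\grad q=G,\qquad z(t)\in H,\qquad z(0)=z_0,\qquad z=0\ \text{ on }\Sigma .
\end{equation}
For $M>0$ and $0<T\le1$, we look for $z$ in the convex set
\[
  \K:=\big\{z\in X:\ \norm z_X\le M,\ \ z(t)\in H\text{ for all }t,\ \
  \prt_t^jz(0)=z_j\text{ for }0\le j\le N\big\}.
\]

\begin{definition}\label{D:A}
Given $z\in\K$, let $q(t)$ be the mean-zero function such that
\begin{equation}\label{e:q}
  \int_\Omega(\grad q+u\cdot\grad z)\cdot\grad\psi=\int_{\Gamma_+}U^nz\cdot\grad\psi
  \qquad\text{for all }\psi\in C^1(\ol\Omega).
\end{equation}
Let $w$ be the solution of
\begin{equation}\label{e:w}
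  D_tw+(\grad u)^T(w-z)+\grad q=G,\qquad w(0)=z_0,\qquad w=0\ \text{ on }\Sigma .
\end{equation}
Then $Az:=Pw$.
\end{definition}

Lemmas~\ref{L:pressure} and~\ref{L:base} provide $q$ and $w$. If $z$ solves
\eqref{e:z}, then $w=z$ and the term $(\grad u)^T(w-z)$ vanishes. That term is
there to make the equation for $\curl w$ close. To see this, write the equation
in \eqref{e:w} as $Lw=F$, where
\begin{gather}
  Lw:=D_tw+(\grad u)^Tw=\prt_tw+(\curl w)\times u+\grad(u\cdot w),\label{e:L}\\
  F:=F_0+\grad\big(\tfrac12|z|^2-q\big),\qquad F_0:=G+(\grad U)^Tz.\label{e:F}
\end{gather}
Since $\dv u=0$, every $C^2$ field $w$ satisfies
\begin{equation}\label{e:curlL}
  \curl Lw=D_t\curl w-(\grad u)\curl w .
\end{equation}

\section{Proof of well-posedness}\label{S:proof}

\noindent
The theorem rests on the following propositions, which are proved in
Sections~\ref{S:invariant}, \ref{S:continuity}, and~\ref{S:fixed}. The last two
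refer to the $M$ and $T$ given by the first.

\begin{prop}\label{P:invariant}
There are $M$ and $T$ for which $\K$ is nonempty, $A$ is well defined on $\K$,
and $A(\K)\subset\K\cap C^1(\ol Q)$.
\end{prop}

\begin{prop}\label{P:continuous}
The map $A\colon\K\to\K$ is continuous in the uniform norm.
\end{prop}

\begin{prop}\label{P:fixed}
If $z\in\K$ and $Az=z$, then $(z,q)$ solves \eqref{e:z}.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
The set $\K$ is bounded in $C^{N,1}(Q)$, so every sequence in $\K$ has a
subsequence converging in $C^N(\ol Q)$. The conditions defining $\K$ pass to
the limit, the norm of $X$ being lower semicontinuous. Hence $\K$ is a nonempty
compact convex subset of $C(\ol Q)$. By Schauder's theorem $A$ has a fixed
point $z$, and by Proposition~\ref{P:fixed} the field $u=U+z\in X$ solves
\eqref{e:Euler}. From $\grad p=f-\prt_tu-u\cdot\grad u$ we get
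$\prt_t^j\grad p\in L^\infty(0,T;C^{N-j,\al}(\Omega))$ for $0\le j\le N$. This
gives both statements about the pressure.

If $(u,p)$ and $(u',p')$ are solutions with Lipschitz velocities, then
$d=u-u'$ lies in $H$ and vanishes on $\Sigma$. Subtracting the equations and
integrating against $d$ gives
\[
  \frac12\frac{d}{dt}\int_\Omega|d|^2+\frac12\int_{\Gamma_-}U^n|d|^2
  =-\int_\Omega(d\cdot\grad u')\cdot d .
\]
So $d=0$ by Gr\"onwall's lemma, and then $\grad p=\grad p'$. Every
$u\in S^{N+1,\al}$ is Lipschitz: $\prt_tu$ is bounded by definition, and
$\grad u$ is bounded by Lemma~\ref{L:divcurl} applied to $u-U$.
\end{proof}

\Part{Part II: Preliminary Estimates}

\section{Conventions and the space \texorpdfstring{$X$}{X}}\label{S:conv}

\noindent
From now on $z\in\K$, and $u$, $D_t$, $G$, $q$, $L$, $F_0$, $F$ are as in
Section~\ref{S:A}.

\subsection*{Constants}
The letter $C$ denotes constants that depend only on $\Omega$, $N$, $\al$,
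$U_{min}$, and the norms of the data. Constants $C_M$ may also depend on $M$.
Neither kind depends on $T$ or $z$. \emph{Every statement is made for $T$
below a threshold that may depend on $M$.} For instance, we may use
$C_MT^\theta\le1$ for any fixed $\theta>0$. Our goal is the bound
$\norm{Az}_X\le C$.

The space $X$ is an algebra containing $C^{N+1,\al}(Q)$, and $P$ is bounded on
$X$ by Lemma~\ref{L:Schauder}. The constants in these statements do not depend
on $T$.

\begin{lemma}\label{L:X}
Let $h\in X$, and let $E$ be either $\Omega$ or $\Gamma_+$. Then
\begin{gather}
  \norm h_{C^{N,1}(Q)}+\norm{\grad h}_{C^{N,\al}(Q)}\le C\norm h_X,\label{e:X1}\\
  \norm h_{C^{N,\al}([0,T]\times E)}
  \le C\sum_{j=0}^N\norm{\prt_t^jh(0)}_{C^{N-j,\al}(E)}+CT^{1-\al}\norm h_X.\label{e:X2}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{e:X1}, only the H\"older continuity in time needs proof. Let $j+k=N$.
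The increment $\prt_t^jh(t)-\prt_t^jh(s)$ has norm at most $|t-s|\norm h_X$ in
$C^{k,\al}(\Omega)$ and at most $2\norm h_X$ in $C^{k+1,\al}(\Omega)$. By
\eqref{e:interp}, its norm in $C^{k+1}(\Omega)$ is at most
$C|t-s|^\al\norm h_X$.

For \eqref{e:X2}, let $g$ be a derivative of $h$ on $[0,T]\times E$ of order at
most $N$. Then $g-g(0)$ is Lipschitz and vanishes at $t=0$. Its values at two
points a distance $\ell$ apart therefore differ by at most
$C\norm h_X\min\{\ell,T\}\le C\norm h_XT^{1-\al}\ell^\al$.
\end{proof}

The fields $z$, $u$, and $F_0$ are bounded by $C_M$ in $X$. Their time
derivatives of order at most $N$ at $t=0$ are determined by the data, and those
of $z$ vanish on $\Gamma_+$. So Lemma~\ref{L:X} gives
\begin{equation}\label{e:basic}
  \norm{(u,F_0)}_{C^{N,\al}(Q)}\le C,\quad
  \norm{(\grad u,\grad F_0)}_{C^{N,\al}(Q)}\le C_M,\quad
  \norm z_{C^{N,\al}(\Sigma)}\le C_MT^{1-\al}.
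\end{equation}

\section{Transport estimates}\label{S:transport}

\noindent
In this section we study the linear system
\begin{equation}\label{e:transport}
  D_t\xi=B\xi+\Phi\ \text{ in }Q,\qquad \xi(0)=\xi_0,\qquad \xi=b\ \text{ on }\Sigma,
\end{equation}
where $\xi$ has any number of components and $B$ is a matrix.

We extend $u$, $B$, and $\Phi$ to $x\in\R^3$ by a fixed linear operator that is
bounded on $C^0$, $C^\al$, and $C^1$. Then $|u|\le C$, $|\grad u|\le C_M$, and
the flow of $u$ is $C^1$. A \emph{trajectory} is a solution of
$\dot\eta=u(s,\eta)$ on $[0,T]$. For $h$ merely continuous, $D_th$ means the
distribution $\prt_th+\dv(hu)$ on $Q$. A change to Lagrangian coordinates shows
that $D_th$ is a continuous function exactly when $h$ has a continuous
derivative along trajectories, and that the two then agree. In particular the
product rule holds for such functions. If $h$ and $D_th$ are continuous on
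$\ol Q$, the divergence theorem for the field $(h,hu)$ gives
\begin{equation}\label{e:Reynolds}
  \frac d{dt}\int_\Omega h+\int_\Gamma U^nh=\int_\Omega D_th .
\end{equation}
Where $h$ and $D_th$ are $C^1$, differentiating in the sense of distributions
gives
\begin{equation}\label{e:commute}
  D_t\prt_ih=\prt_iD_th-\prt_iu\cdot\grad h .
\end{equation}

Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega$. Along a
trajectory near $\Gamma$ we have $|\dot\rho+U^n|\le C_M|\rho|$, where $U^n$ is
evaluated at the nearest boundary point. Trajectories have length at most $CT$,
so \eqref{e:sign} has two consequences.
\begin{itemize}
\item[(a)] On a trajectory that meets $\Gamma_-$ we have $\dot\rho\le C_M|\rho|$.
It therefore lies in $\ol\Omega$ at all earlier times and outside $\Omega$ at
all later times.
\item[(b)] On a trajectory that comes within distance $CT$ of $\Gamma_+$ we
have $\dot\rho\ge U_{min}/2$ throughout $[0,T]$.
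\end{itemize}
For the trajectory through $(t,x)\in\ol Q$, let $\tau$ be the unique time at
which it meets $\Gamma_+$, or $\tau=0$ if there is no such time. By (a) and
(b), $\tau\le t$ and the trajectory stays in $\ol\Omega$ during $[\tau,t]$. We
call $(\tau,\eta(\tau))$ its \emph{entry point}. It lies in
$(\{0\}\times\ol\Omega)\cup\Sigma$.

\begin{lemma}\label{L:base}
Let $B$ and $\Phi$ be continuous on $\ol Q$ and bounded by $C_M$ in
$L^\infty(0,T;C^\al(\Omega))$. Let $\xi_0$ and $b$ be bounded by $C$ in
$C^\al(\Omega)$ and $C^\al(\Sigma)$, with $\xi_0=b(0)$ on $\Gamma_+$. Then
\eqref{e:transport} has a unique solution in $C(\ol Q)$, and
$\norm\xi_{C^\al(Q)}\le C$.
\end{lemma}

\begin{proof}
Together, $\xi_0$ and $b$ form a function on $(\{0\}\times\ol\Omega)\cup\Sigma$
with $C^\al$ norm at most $C$. On each trajectory that meets $\ol Q$, solve
$\dot y=B(s,\eta)y+\Phi(s,\eta)$ on $[0,T]$, with $y(\tau)$ equal to the value
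of this function at the entry point. Then $|y|\le C$ and $|\dot y|\le C_M$. Any
solution must satisfy $\xi(t,\eta(t))=y(t)$. Conversely, this formula defines a
solution once we prove the H\"older bound.

Take two points $(t_i,x_i)\in\ol Q$ a distance $\ell$ apart, with corresponding
$\eta_i,\tau_i,y_i$. By Gr\"onwall's lemma, $|\eta_1-\eta_2|\le C\ell$ on
$[0,T]$. We claim that $|\tau_1-\tau_2|\le C\ell$. We may assume that
$\ell\le T$ and $\tau_2<\tau_1$. Then $\eta_1(\tau_1)\in\Gamma_+$ and
$\eta_2(\tau_2)\in\ol\Omega$, so (b) applies to $\eta_2$ and gives
\[
  \tfrac12U_{min}(\tau_1-\tau_2)\le\rho(\eta_2(\tau_1))-\rho(\eta_2(\tau_2))\le C\ell .
\]
The entry points are thus at most $C\ell$ apart. Moreover $|\tau_1-\tau_2|$ and
$|t_1-t_2|$ are at most $C\min\{\ell,T\}\le CT^{1-\al}\ell^\al$. Hence
\[
  |y_1(\tau_1)-y_2(\tau_1)|\le C\ell^\al+C_M|\tau_1-\tau_2|\le C\ell^\al,
  \qquad |\dot y_1-\dot y_2|\le C_M\big(|y_1-y_2|+\ell^\al\big).
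\]
Gr\"onwall's lemma gives $|y_1-y_2|\le C\ell^\al$ on $[0,T]$, and so
$|y_1(t_1)-y_2(t_2)|\le C\ell^\al+C_M|t_1-t_2|\le C\ell^\al$.
\end{proof}

For higher derivatives we use, on $\Sigma$, the decomposition
\begin{equation}\label{e:tangential}
  \prt_i=\T_i+\nu^iD_t,\qquad \nu:=n/U^n .
\end{equation}
The vector field $\T_i$ defined in this way has normal component
$n^i-\nu^iU^n=0$. So it is tangent to $\Sigma$, and by \eqref{e:basic} its
coefficients are bounded by $C$ in $C^{N,\al}(\Sigma)$.

\begin{lemma}\label{L:higher}
Let $0\le k\le N$. Let $B$ and $\Phi$ be bounded by $C_M$ in $C^{k,\al}(Q)$,
and let $b$ and $\zeta$ be bounded by $C$ in $C^{k,\al}(\Sigma)$ and
$C^{k,\al}(Q)$, with $\zeta-b=o(t^k)$ on $\Sigma$. If $k\ge1$, assume also that
$B$ and $\Phi$ are bounded by $C$ in $C^{k-1,\al}(Q)$ and that
\[
  R:=D_t\zeta-B\zeta-\Phi=o(t^{k-1})\quad\text{on }\ol Q .
\]
Then the solution of \eqref{e:transport} with $\xi_0=\zeta(0)$ satisfies
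$\norm\xi_{C^{k,\al}(Q)}\le C$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being Lemma~\ref{L:base}. Let $k\ge1$.
Adjoin to \eqref{e:transport} the equations that $\xi_i=\prt_i\xi$ ought to
satisfy for $i=1,2,3$:
\begin{equation}\label{e:derived}
\begin{gathered}
  D_t\xi_i=B\xi_i+(\prt_iB)\xi-(\prt_iu^j)\xi_j+\prt_i\Phi,\qquad \xi_i(0)=\prt_i\zeta(0),\\
  \xi_i=b_i:=\T_ib+\nu^i(Bb+\Phi)\quad\text{on }\Sigma .
\end{gathered}
\end{equation}
The enlarged system for $(\xi,\xi_1,\xi_2,\xi_3)$ satisfies the hypotheses for
$k-1$, with $(\zeta,\grad\zeta)$ in place of $\zeta$. Indeed, the bounds follow
from those assumed and from \eqref{e:basic}. When $k\ge2$, the new residual is
$(R,\grad R)=o(t^{k-2})$. On $\Sigma$,
\[
  \prt_i\zeta-b_i=\T_i(\zeta-b)+\nu^i\big(R+B(\zeta-b)\big)=o(t^{k-1}).
\]
So $\xi$ and the $\xi_i$ are bounded by $C$ in $C^{k-1,\al}(Q)$.

It remains to identify $\xi_i$. Let $S$ be the $C^1$ hypersurface formed by the
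trajectories that issue from $\{0\}\times\Gamma_+$. On $\ol Q\setminus S$ the
entry point is a $C^1$ function of $(t,x)$, by (b) and the implicit function
theorem. Hence $\xi$ is $C^1$ there, by differentiable dependence for ODEs. By
\eqref{e:commute} and \eqref{e:tangential}, its derivatives satisfy
\eqref{e:derived} along every trajectory in $Q\setminus S$. Thus
$\prt_i\xi=\xi_i$ off $S$. Since $\xi$ is continuous across $S$, this holds in
the sense of distributions on all of $Q$. Finally,
$\prt_t\xi=B\xi+\Phi-u^i\xi_i$ is also bounded by $C$ in $C^{k-1,\al}(Q)$.
\end{proof}

\section{Pressure estimates}\label{S:pressure}

\begin{lemma}\label{L:pressure}
Problem \eqref{e:q} has a unique mean-zero solution. It satisfies
\[
  \grad q\in C^N(\ol Q),\qquad \sup_t\norm{q(t)}_{C^{1,\al}(\Omega)}\le C_M,
  \qquad \norm{\grad q}_{C^{N,\al}(\Sigma)}\le C .
\]
The map $z\mapsto q$ is continuous from $\K$, with the uniform norm, to
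$C([0,T];L^2(\Omega))$.
\end{lemma}

\begin{proof}
Throughout, $j,k\ge0$ with $j+k=N$, and
$\delta h:=\prt_t^jh(t)-\prt_t^jh(s)$.

\emph{Global bounds.}
Let $W:=z\otimes u$, so that $\norm W_X\le C_M$, $u\cdot\grad z=\dv W$, and
$U^nz=Wn$. Since $z$ is tangent to $\Gamma$, \eqref{e:q} is the Neumann problem
\[
  \dv(\grad q+\dv W)=0\ \text{ in }\Omega,\qquad
  (\grad q+\dv W)\cdot n=-\mathbf 1_{\Gamma_+}\dv_\Gamma(Wn)\ \text{ on }\Gamma,
\]
where $\dv_\Gamma$ is the surface divergence. The boundary datum has integral
zero, so there is a unique mean-zero solution, and it is linear in $W$.
Integrating by parts in \eqref{e:q}, and then once more, we find for
$\psi\in H^2(\Omega)$ that
\begin{equation}\label{e:veryweak}
  \int_\Omega\grad q\cdot\grad\psi+\int_{\Gamma_-}(Wn)\cdot\grad\psi
  =\int_\Omega W:\grad^2\psi=-\int_\Omega(z\cdot\grad u)\cdot\grad\psi .
\end{equation}
Choose $\psi$ with $-\Delta\psi=q$, $\prt_n\psi=0$, and
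$\norm\psi_{H^2}\le C\norm q_{L^2}$. The first equality gives
$\norm q_{L^2}\le C\norm W_{L^\infty}$ at each time. By linearity the same bound
holds for differences. This proves the continuity of $z\mapsto q$, allows us to
differentiate the problem $N$ times in $t$, and gives
\begin{equation}\label{e:qweak}
  \norm{\delta q}_{L^2(\Omega)}\le C\norm{\delta W}_{L^\infty(\Omega)}\le C_M|t-s| .
\end{equation}
By Lemma~\ref{L:Schauder},
\begin{equation}\label{e:qglobal}
  \norm{\prt_t^jq(t)}_{C^{k+1,\al}(\Omega)}\le C\norm{\prt_t^jW(t)}_{C^{k+1,\al}(\Omega)} .
\end{equation}
The right side is at most $C_M$ for all $t$, and at most $C$ for $t=0$. By
\eqref{e:qweak}, \eqref{e:qglobal}, and \eqref{e:Ehrling}, $\prt_t^jq$ is
continuous in time with values in $C^{k+1}(\ol\Omega)$. So
$\grad q\in C^N(\ol Q)$.

\emph{Bounds near $\Gamma_+$.}
The outer terms of \eqref{e:veryweak} show that
$\Delta q=-\dv(z\cdot\grad u)$ in $\Omega$ and
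$\prt_nq=-(z\cdot\grad u)\cdot n$ on $\Gamma_+$. Since $\dv u=0$, and since
$z\cdot\grad(z\cdot n)=0$ on $\Gamma$, this reads
\[
  \Delta q=m:=-\operatorname{tr}(\grad z\,\grad u),\qquad
  \prt_nq=\gamma:=(z\cdot\grad n)\cdot z-(z\cdot\grad U)\cdot n\ \text{ on }\Gamma_+ .
\]
By \eqref{e:basic}, $\norm{\delta m}_{C^k(\Omega)}\le C_M|t-s|^\al$. No
derivative of $z$ occurs in $\gamma$, and $\grad n\in C^{N,\al}(\Gamma)$, so the
bound on $z$ in $X$ gives
$\norm{\delta\gamma}_{C^{k,\al}(\Gamma_+)}\le C_M|t-s|$. Let $\Omega'$ be the
collar of $\Gamma_+$ in Lemma~\ref{L:Schauder}. That lemma and \eqref{e:qweak}
give
\begin{equation}\label{e:qlocal}
  \norm{\delta q}_{C^{k+1,\al}(\Omega')}\le C_M|t-s|^\al .
\end{equation}
Taking $s=0$, we get
$\norm{\prt_t^jq(t)}_{C^{k+1,\al}(\Omega')}\le C+C_MT^\al\le C$. Next,
\eqref{e:Ehrling}, \eqref{e:qweak}, and \eqref{e:qlocal} give
\[
  \norm{\delta q}_{C^{k+1}(\Omega')}
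  \le C_M\big(\varepsilon+C(\varepsilon)T^{1-\al}\big)|t-s|^\al\le|t-s|^\al
\]
if we choose first $\varepsilon$ and then $T$ small. These two bounds, for all
$j+k=N$, say that $\norm{\grad q}_{C^{N,\al}([0,T]\times\Omega')}\le C$.
\end{proof}

Recall that $F=F_0+(\grad z)^Tz-\grad q$. By \eqref{e:basic}, the middle term
has norm at most $C_MT^{1-\al}$ in $C^{N,\al}(\Sigma)$. Therefore
\begin{equation}\label{e:Fbounds}
  F\in C^N(\ol Q),\qquad \sup_t\norm{F(t)}_{C^\al(\Omega)}\le C_M,\qquad
  \norm F_{C^{N,\al}(\Sigma)}\le C .
\end{equation}
Since $z_0=0$ on $\Gamma_+$, Lemma~\ref{L:base} now shows that \eqref{e:w} has a
unique continuous solution, with $\norm w_{C^\al(Q)}\le C$. So $A$ is well
defined.

\Part{Part III: Estimates on the Operator $A$}

\section{Invariance of \texorpdfstring{$\K$}{K}}\label{S:invariant}

\noindent
By Lemma~\ref{L:Whitney} we can fix a field $Z$, depending only on the data,
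such that
\[
  \norm Z_{C^{N+1,\al}([0,1]\times\Omega)}\le C,\qquad
  \prt_t^jZ(0)=z_j\quad\text{for }0\le j\le N+1 .
\]
It is an approximate solution of \eqref{e:w}, whichever $z\in\K$ we start from.

\begin{lemma}\label{L:approx}
We have $Z=o(t^{N+1})$ on $\Sigma$ and $r:=LZ-F=o(t^N)$ on $\ol Q$.
\end{lemma}

\begin{proof}
The first statement is $\cond_N$. For the second, write
\[
  r=\prt_tZ+(u\cdot\grad z+\grad q)-G+u\cdot\grad(Z-z)+(\grad u)^T(Z-z),
\]
and apply $\prt_t^j$ at $t=0$, where $j\le N$. The last two terms contribute
nothing. The same derivative of the right side of \eqref{e:q} vanishes, because
$z=o(t^N)$ on $\Sigma$. So $\prt_t^j(u\cdot\grad z+\grad q)(0)$ lies in $H$, and
hence equals $P\prt_t^j(u\cdot\grad z)(0)$. Thus
\[
  \prt_t^jr(0)=z_{j+1}-P\prt_t^j(f-\prt_tU-u\cdot\grad u)(0),
\]
which is zero by \eqref{e:uj}.
\end{proof}

If $w$ were smooth, then \eqref{e:curlL}, \eqref{e:tangential}, and $w|_\Sigma=0$
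would show that $\xi=\curl w$ solves
\begin{equation}\label{e:xi}
  D_t\xi=(\grad u)\xi+\curl F_0,\qquad \xi(0)=\curl z_0,\qquad
  \xi=\nu\times F\ \text{ on }\Sigma .
\end{equation}
We first estimate the solution of \eqref{e:xi} and then identify it.

\begin{lemma}\label{L:xi}
Problem \eqref{e:xi} has a solution with $\norm\xi_{C^{N,\al}(Q)}\le C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:higher} with $k=N$ and $\zeta=\curl Z$. The required bounds
are \eqref{e:basic} and \eqref{e:Fbounds}. If $N\ge1$, then \eqref{e:curlL}
gives $R=\curl r=o(t^{N-1})$. On $\Sigma$, \eqref{e:tangential} gives
$\curl Z=\T\times Z+\nu\times D_tZ$, so by Lemma~\ref{L:approx}
\[
  \zeta-\nu\times F=\T\times Z+\nu\times\big(r-(\grad u)^TZ\big)=o(t^N).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:curl}
For each $t$, we have $\curl w(t)=\xi(t)$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T]$, $a_1\in C_c^\infty(\Omega)$, and $i\in\{1,2,3\}$. Let $a$ and
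$c$ be the $C^1$ functions that are constant along trajectories and equal $a_1$
and $x^i$ at time $t_1$. By property (a) of Section~\ref{S:transport}, $a$
vanishes near $\Gamma_-$ for $t\le t_1$. Put $\varphi:=a\grad c$, so that
$\curl\varphi=\grad a\times\grad c$. From \eqref{e:commute} we get
\[
  D_t\varphi=-(\grad u)^T\varphi,\qquad D_t\curl\varphi=(\grad u)\curl\varphi .
\]
The second formula uses the identity
$J^Tv_1\times v_2+v_1\times J^Tv_2=-J(v_1\times v_2)$ for the trace-free matrix
$J=\grad u$. Hence $h:=\xi\cdot\varphi-w\cdot\curl\varphi$ satisfies
\[
  D_th=\curl F\cdot\varphi-F\cdot\curl\varphi,
\]
where $\curl F=\curl F_0$. Green's formula
\[
  \int_\Omega(\curl V\cdot\varphi-V\cdot\curl\varphi)=\int_\Gamma(n\times V)\cdot\varphi
\]
holds for $V=F$ and for $V=z_0$, as one sees by approximating $c$ and
$\frac12|z|^2-q$ in $C^1(\ol\Omega)$ by smooth functions. On $\Sigma$ we have
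$U^nh=(n\times F)\cdot\varphi$. So \eqref{e:Reynolds} and Green's formula for
$F$ show that $\int_\Omega h$ is constant on $[0,t_1]$. It vanishes at $t=0$, by
Green's formula for $z_0$. At $t=t_1$ we have $\varphi=a_1e_i$, and such fields
span all test fields.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:invariant}}]
Let $v:=Az=Pw$, so that $\curl v=\xi$. Since $u$ is $C^1$ in space, the identity
in \eqref{e:L} extends by mollification to continuous $w$, in the sense of
distributions. We integrate $Lw=F$ in time and apply $P$, which removes the
gradients. This gives
\begin{equation}\label{e:v}
  v(t)=z_0+\int_0^tP(F_0-\xi\times u)\,ds .
\end{equation}
By \eqref{e:basic} and Lemma~\ref{L:xi},
$\norm{F_0-\xi\times u}_{C^{N,\al}(Q)}\le C$. So $\prt_t^{j+1}v(t)$ is bounded
by $C$ in $C^{N-j,\al}(\Omega)$ for $0\le j\le N$, and $v(t)$ is bounded by $C$
in $C^{N,\al}(\Omega)$. Lemma~\ref{L:divcurl} improves the last space to
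$C^{N+1,\al}(\Omega)$. Thus $\norm v_X\le C$. Also $v\in C^1(\ol Q)$: the field
$\grad v$ is continuous by \eqref{e:X1}, and $\prt_tv$ is continuous by
\eqref{e:Ehrling}, being bounded in $C^\al(\Omega)$ and continuous in time with
values in $L^2(\Omega)$.

Next let $d:=v-PZ$. Projecting $LZ=F+r$ and comparing with \eqref{e:v}, we get
\[
  \prt_td=-P\big((\curl d)\times u+r\big),\qquad d(0)=0 .
\]
Since $r=o(t^N)$, induction on $j$ gives $\prt_t^jd(0)=0$ for $j\le N$. That is,
$\prt_t^jv(0)=z_j$.

Both $Az$ and $PZ$ therefore take values in $H$, have the required initial
derivatives, and are bounded in $X$ by a constant that does not depend on $M$.
Take $M$ to be that constant, and then take $T$ small. Then $PZ\in\K$ and
$A(\K)\subset\K$.
\end{proof}

\section{Continuity of \texorpdfstring{$A$}{A}}\label{S:continuity}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:continuous}}]
Let $z^{(m)}\to z$ uniformly in $\K$. By \eqref{e:X1} and the Arzel\`a--Ascoli
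theorem, $\grad z^{(m)}\to\grad z$ uniformly. The corresponding $G^{(m)}$ and
$q^{(m)}$ converge to $G$ and $q$ in $C([0,T];L^2(\Omega))$ and are bounded in
$L^\infty(0,T;C^{1,\al}(\Omega))$. So $F^{(m)}\to F$ uniformly, by
\eqref{e:Ehrling}. The fields $w^{(m)}$ are bounded in $C^\al(Q)$. Every uniform
limit of a subsequence solves \eqref{e:w}, and so equals $w$ by the uniqueness
in Lemma~\ref{L:base}. Hence $w^{(m)}\to w$ uniformly, and $Az^{(m)}\to Az$ in
$L^2(Q)$. As $\K$ is compact in $C(\ol Q)$, this convergence is uniform.
\end{proof}

\section{The equation and the inflow condition at a fixed point}\label{S:fixed}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:fixed}}]
Suppose that $z=Pw$. Then $z\in C^1(\ol Q)$, and $y:=w-z$ is a continuous field
with $y(t)=\grad\psi(t)$ for some $\psi(t)\in C^1(\ol\Omega)$. By \eqref{e:w},
we have $y(0)=0$, $y=-z$ on $\Sigma$, and
\[
  D_ty+(\grad u)^Ty=(G-\prt_tz)-(\grad q+u\cdot\grad z).
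\]
We integrate this against $y$, using \eqref{e:Reynolds} with $h=\frac12|y|^2$.
The field $G-\prt_tz$ lies in $H$, so it is orthogonal to $y$. By \eqref{e:q},
the remaining term on the right contributes
\[
  -\int_{\Gamma_+}U^nz\cdot y=\int_{\Gamma_+}U^n|y|^2 .
\]
Moved to the left, this reverses the sign of the inflow part of
$\frac12\int_\Gamma U^n|y|^2$. We are left with
\begin{equation}\label{e:energy}
  \frac12\frac d{dt}\int_\Omega|y|^2+\frac12\int_\Gamma|U^n|\,|y|^2
  =-\int_\Omega(y\cdot\grad u)\cdot y .
\end{equation}
By Gr\"onwall's lemma $y=0$. So $w=z$, and \eqref{e:w} is exactly \eqref{e:z}.
\end{proof}

\appendix

\section{Classical facts in H\"older spaces}\label{A:facts}

\noindent
On a bounded domain of class $C^{N+2,\al}$ we have the interpolation
inequalities
\begin{align}
  \norm h_{C^{k+1}}&\le C\norm h_{C^{k,\al}}^\al\norm h_{C^{k+1,\al}}^{1-\al},
  &&0\le k\le N,\label{e:interp}\\
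  \norm h_{C^k}&\le\varepsilon\norm h_{C^{k,\al}}+C(\varepsilon)\norm h_{L^2},
  &&0\le k\le N+1,\ \varepsilon>0.\label{e:Ehrling}
\end{align}
For the first see \cite[Chapter 3]{Kry}. The second is Ehrling's lemma for the
compact embedding of $C^{k,\al}$ in $C^k$.

\begin{lemma}\label{L:Whitney}
Given $z_j\in C^{N+1-j,\al}(\Omega)$ for $0\le j\le N+1$, there is
$Z\in C^{N+1,\al}(\R^4)$ with $\prt_t^jZ(0)=z_j$ on $\Omega$ and with norm at
most $C\sum_j\norm{z_j}_{C^{N+1-j,\al}(\Omega)}$.
\end{lemma}

\begin{proof}
Extend each $z_j$ to $\R^3$. By Taylor's formula in $x$, the functions
$\prt_x^\beta z_j$ with $j+|\beta|\le N+1$ form a Whitney jet of class
$C^{N+1,\al}$ on $\{0\}\times\R^3$. Now apply Whitney's extension theorem
\cite[Chapter VI, Theorem 4]{Ste}.
\end{proof}

Next are the Schauder estimates for the Laplacian; see \cite{ADN},
\cite[Chapters 6 and 8]{GT}, and \cite[Chapters 4 and 5]{Lie}.

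\begin{lemma}\label{L:Schauder}
Let $\Gamma$ be of class $C^{N+2,\al}$ and let $0\le k\le N+1$. Let
$\phi\in H^1(\Omega)$ be a weak solution of $\dv(\grad\phi+V)=m$ in $\Omega$
with $(\grad\phi+V)\cdot n=\gamma$ on $\Gamma$. Then
\[
  \norm\phi_{C^{k+1,\al}(\Omega)}\le C\big(\norm V_{C^{k,\al}(\Omega)}+\norm m_{C^k(\Omega)}
  +\norm\gamma_{C^{k,\al}(\Gamma)}+\norm\phi_{L^2(\Omega)}\big).
\]
In particular, $P$ is bounded on $C^{k,\al}(\Omega)$. The estimate also holds,
without $\gamma$, under the boundary condition $\phi=0$. It is local: if the
boundary condition is known only on $\Gamma_+$, it holds with $\Gamma_+$ in
place of $\Gamma$ on the right and a fixed thin collar $\Omega'\subset\Omega$
of $\Gamma_+$ in place of $\Omega$ on the left.
\end{lemma}

Section~\ref{S:pressure} also uses the standard bound
$\norm\psi_{H^2}\le C\norm{\Delta\psi}_{L^2}$ for mean-zero solutions of the
homogeneous Neumann problem. The last lemma is classical as well. We derive it
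from Lemma~\ref{L:Schauder} to show that it needs no further smoothness of
$\Gamma$.

\begin{lemma}\label{L:divcurl}
Let $0\le k\le N$. If $v\in H$ and $v,\curl v\in C^{k,\al}(\Omega)$, then
\[
  \norm v_{C^{k+1,\al}(\Omega)}\le
  C\big(\norm v_{C^{k,\al}(\Omega)}+\norm{\curl v}_{C^{k,\al}(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
A field in $H$ whose curl is in $L^2$ belongs to $H^1(\Omega)$
\cite[Theorem 2.9]{ABDG}. For any vector field $a\in C^{k+1,\al}(\Omega)$,
\[
  \grad(a\cdot v)=\curl(v\times a)+V,\qquad
  V:=a\times\curl v+\big(\grad a+(\grad a)^T\big)v-(\dv a)v,
\]
and $V\in C^{k,\al}(\Omega)$. If $a$ is normal to $\Gamma$, then $a\cdot v$
vanishes on $\Gamma$ and $\Delta(a\cdot v)=\dv V$. If $a$ is tangent to
$\Gamma$, then $v\times a$ is normal, so $\curl(v\times a)\in H$ and
$\grad(a\cdot v)=(I-P)V$. In either case Lemma~\ref{L:Schauder} bounds
$a\cdot v$ in $C^{k+1,\al}(\Omega)$. Since $n$ has a $C^{N+1,\al}$ extension,
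every constant vector is a sum of two such fields $a$.
\end{proof}

\end{document}
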